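\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hw}{\mathcal{H}^1_w}
\newcommand{\Hd}{(\mathcal{H}^1_w)^\urcorner}
\newcommand{\CoY}{\mathrm{Co}Y}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
Gr\"ochenig and Piotrowski proved that an operator which sends atoms to
molecules is bounded on coorbit spaces. We derive their theorem from the
reproducing formula and Young's inequality. A geometric series shows that
the kernel of such an operator is dominated by a convolution kernel, so
that neither an atomic decomposition nor a dual frame is needed. A second
short argument covers frames for which a dual frame is merely postulated.
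\end{abstract}

\title[Molecules and Young's Inequality]{Molecules in Coorbit Spaces and
Young's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many operators of classical analysis are shown to be bounded by testing
them on atoms. If the images of the atoms are molecules, that is, if they
are still uniformly localized, then the operator is bounded. This method
comes from the theory of Hardy spaces~\cite{CW77} and is a standard tool
for Besov and Triebel--Lizorkin spaces~\cite{FJ90}.

Coorbit theory~\cite{FG89,Gr91} associates Banach spaces $\CoY$ with an
integrable representation $\pi$ of a locally compact group. Its atoms are
the vectors $\pi(x_i)g$, where the points $x_i$ are sufficiently dense in
the group. Gr\"ochenig and Piotrowski defined molecules in this setting
and proved that the classical principle remains
valid~\cite[Theorem~3.5]{GP09}. Their proof has four ingredients: the dual
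frame furnished by the discretization theorem of~\cite{Gr91}, a
convolution relation for Wiener amalgam spaces from~\cite{FG89}, a
synthesis lemma for molecules with two cases according to the mode of
convergence, and a limit argument that deals with the non-uniqueness of
atomic expansions. Van Velthoven and Voigtlaender~\cite[Chapter~7]{VV22}
extended the result to quasi-Banach spaces, which we do not consider. They
also compose an analysis and a synthesis operator, and they use dual
frames consisting of molecules, as constructed in~\cite{RVV21}.

The purpose of this note is a proof that needs none of these ingredients.
Instead of expanding a distribution into atoms, we look at the kernel
\[
K(y,z)=\langle T\pi(y)g,\pi(z)g\rangle
\]
of the operator $T$. The hypothesis controls $K(x_i,z)$. Comparing $y$
with a nearby point $x_i$ gives an inequality that can be iterated, and
the outcome is $|K(y,z)|\le\Phi(y^{-1}z)$ with $\Phi\in L^1_w$. Young's
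inequality then yields the boundedness on all coorbit spaces at once.

This argument applies to the frames produced by the discretization
theorem, for which \cite[Theorem~3.5]{GP09} is stated. One may also read
that theorem more broadly and admit any family of atoms that has a dual
frame, whatever its density. We prove this version as well, independently
of the first. Here we keep the extension operator of~\cite{GP09}, but a
single average reduces its boundedness to Young's inequality. The amalgam
convolution relation, the case distinction, and the separate treatment of
non-uniqueness are again unnecessary.

The individual devices are known. The oscillation of the reproducing
kernel is the basic tool of~\cite{Gr91}, where, as in~\cite{FG89}, a
Neumann series inverts a discretization operator. Power series of
operators with control of their envelopes are central to~\cite{RVV21},
which is the work closest to our method. The average used for general
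frames is a standard way to compare sums with convolutions,
cf.~\cite[Lemma~2.4]{RVV21}. The description of an operator by the kernel
$K$ is developed in~\cite{BGS19}, and for the Heisenberg group the
equivalence of discrete and continuous estimates for $K$ is due to
Gr\"ochenig~\cite{Gr06}. What appears to be new is the application of the
oscillation estimate directly to $K$, which bypasses the discretization.

Section~2 fixes the setting. Section~3 contains the theorem and its proof,
and Section~4 spells out the hypotheses for the Heisenberg group and the
affine group.

\section{Coorbit Space Theory}

We adopt the standing assumptions of~\cite[Section~2]{GP09} and list only
what will be used.

\subsection{Banach Function Spaces on $\cG$}

Let $\cG$ be a locally compact group with a left Haar measure and modular
function $\Delta$. We write $|U|$ for the measure of a set $U$, and
$(F*\Phi)(z)=\int F(y)\Phi(y^{-1}z)\,dy$. The weight $w\ge1$ is continuous
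and submultiplicative, and $w(x)=\Delta(x^{-1})w(x^{-1})$. Thus $L^1_w$ is
a Banach algebra under convolution, and $\Phi$ and $t\mapsto\Phi(t^{-1})$
have the same norm. For $\Phi\ge0$ the substitutions $z=yt$ and $y=zt$
give
\begin{align}
\int\Phi(y^{-1}z)\,w(z)\,dz&\le w(y)\,\|\Phi|L^1_w\|,\label{eq:w1}\\
\int\Phi(y^{-1}z)\,w(y)\,dy&\le w(z)\,\|\Phi|L^1_w\|.\label{eq:w2}
\end{align}

Let $Y$ be a solid, translation-invariant Banach function space on $\cG$
with associated weight $w$. Solidity and Young's inequality
$Y*L^1_w\subseteq Y$ are among the axioms for the pair $(Y,w)$. Together
they say that, for measurable $F$ and non-negative $P\in Y$,
$\Phi\in L^1_w$,
\begin{equation}\label{eq:young}
|F|\le P*\Phi\quad\Longrightarrow\quad F\in Y,\quad
\|F|Y\|\le C_Y\|P|Y\|\,\|\Phi|L^1_w\|.
\end{equation}

\subsection{Wiener Amalgam Spaces}

Let $U$ be a relatively compact Borel neighborhood of the identity, and
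put
\[
H_U(t)=\sup_{u\in U}|H(ut)|.
\]
The right amalgam space $W^R=W^R(L^\infty,L^1_w)$ is defined by the norm
$\|H|W^R\|=\|H_U|L^1_w\|$. This is the norm of~\cite{GP09} for the
neighborhood $U^{-1}$, and different neighborhoods give equivalent norms.
If $y=xu$, then $x^{-1}=uy^{-1}$. Hence
\begin{equation}\label{eq:cell}
|H(x^{-1}z)|\le H_U(y^{-1}z)\qquad\text{for } y\in xU,\ z\in\cG.
\end{equation}

\subsection{Coorbit Spaces}

Let $\pi$ be an irreducible unitary representation of $\cG$ on
$\mathcal H$, and write $V_gf(x)=\langle f,\pi(x)g\rangle$. We fix a
non-zero $g\in\mathbb B_w$, which means that $G:=V_gg\in W^R$. As usual,
$g$ is normalized so that the reproducing formula $V_gf=V_gf*G$ holds for
$f\in\mathcal H$.

The Banach space of test functions is
$\Hw=\{h\in\mathcal H:V_gh\in L^1_w\}$ with norm $\|V_gh|L^1_w\|$, and
$\Hd$ is its anti-dual. Since
\[
V_g(\pi(y)g)(s)=G(y^{-1}s),
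\]
the map $y\mapsto\pi(y)g$ is continuous into $\Hw$, and
$\|\pi(y)g|\Hw\|\le w(y)\|G|L^1_w\|$ by~\eqref{eq:w1}. Consequently, for
every $f\in\Hd$ the function $V_gf$ is continuous and satisfies
$|V_gf|\le C_f\,w$. Moreover,
\begin{equation}\label{eq:inv}
h=\int V_gh(s)\,\pi(s)g\,ds\qquad\text{for } h\in\Hw .
\end{equation}
Indeed, the right-hand side converges as a Bochner integral in $\Hw$, and
its transform is $V_gh*G=V_gh$. In particular, bounded functionals on
$\Hw$ may be applied under the integral sign.

The coorbit space is $\CoY=\{f\in\Hd:V_gf\in Y\}$ with norm
$\|V_gf|Y\|$. It contains $\Hw$ and is continuously embedded in $\Hd$,
see~\cite[Section~4]{FG89}.

\subsection{Dense Sets and Dual Frames}

The oscillation of $G$ and its norm are
\[
\omega(t)=\sup_{u\in U}|G(ut)-G(t)|,\qquad\theta=\|\omega|L^1_w\|.
\]
As $U$ shrinks inside a fixed $U_0$, the function $\omega$ tends to zero
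uniformly on compact sets and stays below $2G_{U_0}\in L^1_w$. Therefore
$\theta<1$ for all sufficiently small $U$.

We consider two conditions on a family $X=(x_i)_{i\in I}$ in $\cG$.
\begin{itemize}
\item[(a)] \textbf{Density.} $\cG=\bigcup_{i\in I}x_iU$ and $\theta<1$.
\item[(b)] \textbf{Dual frame.} There are $e_i\in\Hw$ and $A>0$ such that
$f=\sum_i\langle f,e_i\rangle\pi(x_i)g$ in $\Hw$ for every $f\in\Hw$, and
\[
\Big\|\sum_{i\in I}|\langle f,e_i\rangle|\,\chi_{x_iU}\,\Big|\,Y\Big\|
\le A\,\|f|\CoY\|\qquad\text{for } f\in\CoY .
\]
\end{itemize}

\begin{remark}\label{rem:hyp}
The frames in~\cite[Theorem~3.5]{GP09} are those supplied
by~\cite[Theorem~U]{Gr91}, quoted as~\cite[Theorem~2.5]{GP09}, and they
satisfy both conditions. Condition~(a) is contained in the hypothesis of
Theorem~U. The smallness condition on $U$ imposed there implies
$\theta\,\|G|L^1_w\|<1$, and $\|G|L^1_w\|\ge1$ because $G=G*G\neq0$.
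Condition~(b) is contained in its conclusion. It is the dual frame
property for $\Hw$ and for $\CoY$, both of which are used in the proof
in~\cite{GP09}. This remark serves only to compare hypotheses. Theorem~U
is not used below.
\end{remark}

\section{Molecules and Boundedness of Operators}

We recall the notion introduced in~\cite{GP09} and then prove the main
theorem.

\begin{definition}
A family $(m_i)_{i\in I}$ in $\Hd$ is a \emph{set of molecules} with
envelope $H\in W^R$ if
\[
|V_gm_i(z)|\le H(x_i^{-1}z)\qquad\text{for all } i\in I,\ z\in\cG .
\]
\end{definition}

Replacing $H$ by the smaller envelope $t\mapsto\sup_i|V_gm_i(x_it)|$, we
may assume that $H$ is lower semicontinuous. Then $H_U$, $\omega$, and all
functions built from them by sums and convolutions are lower
semicontinuous with values in $[0,\infty]$. They are defined at every
point, and Tonelli's theorem applies to them.

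\begin{theorem}[Gr\"ochenig--Piotrowski]\label{thm:main}
Let $g\in\mathbb B_w$, and let $X$ satisfy {\rm(a)} or {\rm(b)}. Let
$T:\Hw\to\Hd$ be a bounded operator such that the vectors
$m_i=T\pi(x_i)g$ form a set of molecules with envelope $H\in W^R$. Then
$T$ has a linear extension $\widetilde T:\CoY\to\CoY$ with
\[
\|\widetilde Tf|\CoY\|\le C\,\|H|W^R\|\,\|f|\CoY\| .
\]
One may take $C=C_Y/(1-\theta)$ under {\rm(a)}, and $C=C_YA/|U|$ under
{\rm(b)}.
\end{theorem}

By Remark~\ref{rem:hyp}, each of the two cases alone
gives~\cite[Theorem~3.5]{GP09}. (There, too, the norm estimate is meant up
to a constant independent of $T$; see Step~1 of its proof.)

\begin{proof}[Proof under {\rm(a)}]
{\tt Step 1.} Let $K(y,z)=\langle T\pi(y)g,\pi(z)g\rangle$ and fix $z$.
The functional $h\mapsto\langle Th,\pi(z)g\rangle$ is bounded on $\Hw$, so
$|K(y,z)|\le C_z\,w(y)$. Applying it to~\eqref{eq:inv} with $h=\pi(y)g$,
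we get
\begin{equation}\label{eq:rep}
K(y,z)=\int G(y^{-1}s)\,K(s,z)\,ds .
\end{equation}
Given $y$, write $y=x_iu$ with $u\in U$. Then
$|K(x_i,z)|\le H_U(y^{-1}z)$ by~\eqref{eq:cell}, and
$|G(x_i^{-1}s)-G(y^{-1}s)|\le\omega(y^{-1}s)$ because
$x_i^{-1}=uy^{-1}$. Subtracting~\eqref{eq:rep} at $x_i$
from~\eqref{eq:rep} at $y$ therefore gives
\begin{equation}\label{eq:key}
|K(y,z)|\le H_U(y^{-1}z)+\int\omega(y^{-1}s)\,|K(s,z)|\,ds .
\end{equation}
Put $\Phi_0=H_U$ and $\Phi_{j+1}=\omega*\Phi_j$, so that
$\int\omega(y^{-1}s)\Phi_j(s^{-1}z)\,ds=\Phi_{j+1}(y^{-1}z)$. Starting
from $|K(y,z)|\le C_zw(y)$, induction with~\eqref{eq:key}
and~\eqref{eq:w1} yields
\[
|K(y,z)|\le\sum_{j<n}\Phi_j(y^{-1}z)+C_z\,\theta^n\,w(y)
\qquad\text{for all } n\ge0 .
\]
Let $n\to\infty$ and set $\Phi=\sum_{j\ge0}\Phi_j$. Since
$\|\Phi_j|L^1_w\|\le\theta^j\|H|W^R\|$, we obtain
\begin{equation}\label{eq:dom}
|K(y,z)|\le\Phi(y^{-1}z),\qquad
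\|\Phi|L^1_w\|\le\frac{\|H|W^R\|}{1-\theta}.
\end{equation}

{\tt Step 2.} For $f\in\Hd$ and $h\in\Hw$ define
\begin{equation}\label{eq:ext}
\langle\widetilde Tf,h\rangle=\int V_gf(y)\,\langle T\pi(y)g,h\rangle\,dy .
\end{equation}
By~\eqref{eq:inv}, \eqref{eq:dom}, and~\eqref{eq:w2},
\begin{equation}\label{eq:conv}
\begin{split}
\int w(y)\,|\langle T\pi(y)g,h\rangle|\,dy
&\le\iint w(y)\,\Phi(y^{-1}z)\,|V_gh(z)|\,dz\,dy\\
&\le\|\Phi|L^1_w\|\,\|h|\Hw\| .
\end{split}
\end{equation}
As $|V_gf|\le C_fw$, formula~\eqref{eq:ext} defines an element
$\widetilde Tf\in\Hd$ that depends linearly on $f$. If $f\in\Hw$, then
$\widetilde Tf=Tf$ by~\eqref{eq:inv}. Finally, the choice $h=\pi(z)g$
in~\eqref{eq:ext} gives
\[
|V_g\widetilde Tf|\le|V_gf|*\Phi ,
\]
and the norm estimate follows from~\eqref{eq:young} and~\eqref{eq:dom}.
\end{proof}

\begin{proof}[Proof under {\rm(b)}]
For $f\in\CoY$ put $c_i=\langle f,e_i\rangle$ and
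$P=|U|^{-1}\sum_i|c_i|\chi_{x_iU}$, so that
$\|P|Y\|\le A|U|^{-1}\|f|\CoY\|$. Averaging~\eqref{eq:cell} over
$y\in x_iU$ gives
\begin{equation}\label{eq:avg}
\sum_i|c_i|\,|V_gm_i(z)|
\le\sum_i\frac{|c_i|}{|U|}\int_{x_iU}H_U(y^{-1}z)\,dy\le(P*H_U)(z).
\end{equation}
By~\eqref{eq:young}, the finite sums $\sum\varepsilon_ic_im_i$ with
$|\varepsilon_i|=1$ form a bounded set in $\CoY$. Hence their norms in
$\Hd$ are at most some $B<\infty$. Given $h\in\Hw$, we choose
$\varepsilon_i$ with $\varepsilon_ic_i\langle m_i,h\rangle\ge0$ and find
$\sum_i|c_i\langle m_i,h\rangle|\le B\|h|\Hw\|$. Thus
\[
\langle\widetilde Tf,h\rangle=\sum_i\langle f,e_i\rangle\langle m_i,h\rangle
\]
defines $\widetilde Tf\in\Hd$, linearly in $f$. If $f\in\Hw$, we apply the
bounded functional $\langle T\,\cdot\,,h\rangle$ to the expansion in~(b)
and get $\widetilde Tf=Tf$. By~\eqref{eq:avg} we have
$|V_g\widetilde Tf|\le P*H_U$, and~\eqref{eq:young} gives the norm
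estimate.
\end{proof}

\begin{remark}
Neither formula for $\widetilde T$ involves $Y$. We therefore recover the
simultaneous boundedness on all coorbit spaces with the same weight $w$,
noted in~\cite[Remark~3.6]{GP09}. Under~(a) the extension does not depend
on $X$ either, and $X$ need not be separated.
\end{remark}

The kernel estimate of Step~1 loses no information.

\begin{corollary}\label{cor:char}
Let $X$ satisfy {\rm(a)}. A bounded operator $T:\Hw\to\Hd$ maps the atoms
$\pi(x_i)g$ to a set of molecules if and only if there is a
$\Phi\in L^1_w$ such that $|K(y,z)|\le\Phi(y^{-1}z)$ for all $y,z\in\cG$.
\end{corollary}

\begin{proof}
Necessity is~\eqref{eq:dom}. Conversely, inserting the bound
into~\eqref{eq:rep} gives $|K(y,z)|\le H(y^{-1}z)$ with $H=|G|*\Phi$, and
$H_U\le G_U*\Phi\in L^1_w$. Now take $y=x_i$.
\end{proof}

\section{Examples and Applications}

For the identification of the coorbit spaces in the two standard examples
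we refer to~\cite[Section~4]{GP09}.

\subsection{The Heisenberg Group and Modulation Spaces}

Let $\cG=\R^{2d}\times\mathbb T$ be the reduced Heisenberg group, and
write the Schr\"odinger representation as $\pi(z,\tau)=\tau\pi(z)$. Let
$w$ be a weight on $\R^{2d}$ and $g\in\mathbb B_w=M^{1,1}_w$. Suppose that
the balls of radius $\delta$ around the points of a set
$\Lambda\subseteq\R^{2d}$ cover $\R^{2d}$. If $\delta$ is small enough,
depending on $g$ and $w$, then $X=\Lambda\times\mathbb T$ satisfies~(a)
with $U=B(0,\delta)\times\{\tau:|\tau-1|<\delta\}$. The molecule condition
becomes
\[
|\langle T\pi(\lambda)g,\pi(z)g\rangle|\le H(z-\lambda),
\qquad\lambda\in\Lambda,\ z\in\R^{2d}.
\]
By Theorem~\ref{thm:main}, a bounded operator $T:\Hw\to\Hd$ that satisfies
it with $H\in W^R$ is bounded on every modulation space $M^{p,q}_m$ with
$1\le p,q\le\infty$ and $w$-moderate $m$. Corollary~\ref{cor:char} is the
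analogue, for such sets $\Lambda$, of the equivalence proved
in~\cite{Gr06} for Gabor frames over lattices.

\subsection{The Affine Group and Besov Spaces}

Let $\cG=\R^d\times\R_+$, with $(x,s)(x',s')=(x+sx',ss')$, act on
$L^2(\R^d)$ by translations and dilations. This representation is
reducible, but our proof relies on the reproducing formula rather than on
irreducibility, and that formula holds for a normalized radial wavelet
$g\in\mathbb B_w$. The grid
\[
X=\{(a^jbk,a^j):j\in\mathbb Z,\ k\in\mathbb Z^d\},\qquad a>1,\ b>0,
\]
satisfies~(a) with $U=[-b,b]^d\times[a^{-1},a]$ as soon as $a-1$ and $b$
are small. Coarser grids, such as the dyadic one, fall under~(b) whenever
the wavelet system has a dual frame as specified there. In either case
Theorem~\ref{thm:main} gives the boundedness on the homogeneous Besov
spaces $\dot B^\sigma_{pq}(\R^d)$, $1\le p,q\le\infty$, that are
associated with the weight $w$.

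\end{document}
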